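\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=3.1cm,right=3.1cm,top=3.4cm,bottom=3.4cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{plan}{Plan of the paper}
\newcommand{\R}{\mathbb{R}}

\title[Supercritical Lane--Emden systems]{Exact decay of radial solutions for\\ supercritical Lane--Emden systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all exponents above the critical hyperbola, every positive radial solution of the Lane--Emden system is asymptotic at infinity to the singular power solution. The same holds for the weighted Hardy--Littlewood--Sobolev system of any real order between $2$ and $4$, and in this class the bound $4$ is optimal.
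\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and main result}

Let $N\ge 3$ and $p>(N+2)/(N-2)$. It goes back to R.\,H.\,Fowler \cite{Fo} (see also \cite{JL}) that every positive radial solution of $-\Delta u=u^p$ in $\R^N$ is asymptotic at infinity to the singular solution, which is a multiple of $|x|^{-2/(p-1)}$. The reason is that, as a function of $\log|x|$, the quotient of the two solutions is a damped oscillator, whose energy is monotone.

The corresponding question for the \emph{Lane--Emden system}
\begin{equation}\label{LE}
-\Delta u=v^p,\qquad -\Delta v=u^q,\qquad \mbox{in }\R^N,
\end{equation}
is less well understood. Here the role of the Sobolev exponent is played by the \emph{critical hyperbola}
\[
\frac{N}{p+1}+\frac{N}{q+1}=N-2.
\]
Nonexistence of positive radial solutions below this curve originates with E.\,Mitidieri \cite{Mi}, and the symmetry assumption is removed in the recent preprint \cite{OA}. On the curve, the decay of ground states was determined by J.\,Hulshof and R.\,van der Vorst \cite{HV}. Above it, positive radial solutions were constructed by J.\,Serrin and H.\,Zou \cite{SZ}, see also \cite{BG}. Z.\,Cheng, G.\,Huang and C.\,Li asked for their asymptotic behavior in \cite[Section 4.2]{CHL}, and proved the two-sided estimates
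\begin{equation}\label{twosided}
\frac1C\le |x|^{\frac{2(p+1)}{pq-1}}\,u(x)\le C,\qquad \frac1C\le |x|^{\frac{2(q+1)}{pq-1}}\,v(x)\le C,\qquad\mbox{for $|x|$ large}.
\end{equation}

The quantities in \eqref{twosided} are known to converge in some special situations. For $p=q$ the system reduces to the scalar equation. For $q=1$ it reduces to a biharmonic equation, which was treated by F.\,Gazzola and H.-C.\,Grunau \cite{GG}. On and above the Joseph--Lundgren curve of \cite{CDG}, which requires $N\ge 11$, asymptotic expansions are given in \cite{DK}. To the best of our knowledge, the general case has remained open. The obstruction is that the natural energy of \eqref{LE} is indefinite, and so is its derivative in the logarithmic variable (see Remark \ref{rem:ode}). Thus it does not rule out solutions which oscillate forever between the two bounds in \eqref{twosided}. We also mention that asymptotic homogeneity appears as a hypothesis in the study of stable solutions in \cite{DGH}.

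\vskip.2cm
In this paper we solve the problem for all supercritical exponents. Our argument does not rely on ordinary differential equations, and we give it for systems of real order with weights. Let
\begin{equation}\label{data}
N\ge1,\qquad 0<2s<N,\qquad a,b>-2s,\qquad p,q>0,\qquad pq>1,
\end{equation}
and let $I_{2s}=(-\Delta)^{-s}$ be the Riesz potential, that is
\[
I_{2s}F(x)=c_{N,s}\int_{\R^N}\frac{F(y)}{|x-y|^{N-2s}}\,dy,\qquad c_{N,s}=\frac{\Gamma(N/2-s)}{4^s\,\pi^{N/2}\,\Gamma(s)}.
\]
We consider the \emph{Hardy--Littlewood--Sobolev system}
\begin{equation}\label{HLS}
u=I_{2s}\big(|x|^a\,v^p\big),\qquad v=I_{2s}\big(|x|^b\,u^q\big),\qquad\mbox{in }\R^N\setminus\{0\}.
\end{equation}
By a \emph{radial solution} we mean a pair of positive, finite, radially symmetric and nonincreasing functions on $\R^N\setminus\{0\}$ which satisfy \eqref{HLS} at every point. They may be unbounded near the origin. For $s\ge1$ the Riesz kernel is superharmonic, so that monotonicity follows from symmetry. Every positive radial solution of \eqref{LE} solves \eqref{HLS} with $s=1$ and $a=b=0$. Indeed, the Riesz decomposition gives $u=I_2(v^p)+\inf u$ and $v=I_2(u^q)+\inf v$, and both infima vanish because the potentials are finite.

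The scaling exponents of \eqref{HLS} are the positive numbers $\alpha,\beta$ defined by
\begin{equation}\label{ab}
p\,\beta=\alpha+2s+a,\qquad q\,\alpha=\beta+2s+b.
\end{equation}
The system is \emph{supercritical} when
\begin{equation}\label{super}
\delta:=N-2s-\alpha-\beta>0,\qquad\mbox{or equivalently}\qquad \frac{N+a}{p+1}+\frac{N+b}{q+1}<N-2s.
\end{equation}
In this case it has the singular solution
\begin{equation}\label{power}
\big(A\,|x|^{-\alpha},\,B\,|x|^{-\beta}\big),\qquad A^{pq-1}=\Lambda(\alpha)\,\Lambda(\beta)^p,\qquad B^{pq-1}=\Lambda(\alpha)^q\,\Lambda(\beta),
\end{equation}
where
\begin{equation}\label{symbol}
\Lambda(w)=\phi(w)\,\phi(N-2s-w),\qquad \phi(w)=2^s\,\frac{\Gamma(w/2+s)}{\Gamma(w/2)}.
\end{equation}
For the scalar equation of fractional order there are monotonicity formulas based on extension problems, see \cite{DDW,FW}. As in the local case, the analogous quantities for a system have no evident sign. Our main result is the following.

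\begin{theorem}\label{thm:main}
Assume \eqref{data} and \eqref{super}. Suppose that $1\le s\le 2$ or, more generally, that
\begin{equation}\label{H}
\min\{2s,\,\delta\}\le 4\qquad\mbox{and}\qquad \min\{\alpha,\,\beta\}\ge 2-(1+s)\Big(1+\frac\delta2\Big).
\end{equation}
Then every radial solution $(u,v)$ of \eqref{HLS} satisfies
\begin{equation}\label{limit}
\lim_{|x|\to\infty}|x|^\alpha\,u(x)=A,\qquad \lim_{|x|\to\infty}|x|^\beta\,v(x)=B.
\end{equation}
Moreover, either $u$ and $v$ are bounded, or $(u,v)$ is the singular solution \eqref{power}.
\end{theorem}

In particular, \eqref{limit} holds for \eqref{LE} in every dimension $N\ge3$ and for every pair $(p,q)$ above the critical hyperbola, including the pairs with $\min\{p,q\}<1$. In the class of weighted systems, the restriction to orders $2s\le4$ cannot be dropped.

\begin{theorem}\label{thm:sharp}
For every $s>2$ there exist $N,a,b,p,q$ satisfying \eqref{data} and \eqref{super}, and a radial solution of \eqref{HLS} such that $|x|^\alpha u(x)$ is a nonconstant periodic function of $\log|x|$.
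\end{theorem}

\begin{remark}
For $s>2$, condition \eqref{H} reduces to $\delta\le4$, which always holds if $N\le 8$. For $s<1$, it holds whenever $a=b=0$, $p,q\ge1$ and $N\ge 2+2s$. Indeed, in this case \eqref{ab} gives $|\alpha-\beta|\le 2s$, hence $2\min\{\alpha,\beta\}+\delta\ge N-4s\ge 2-2s$. We do not know whether the conclusion of Theorem \ref{thm:main} is true when $s<1$ and \eqref{H} fails.
\end{remark}

The proof of Theorem \ref{thm:main} rests on a monotonicity formula (Proposition \ref{prop:mono}). In the logarithmic variable, \eqref{HLS} is a pair of convolution equations on the line. When $\delta=0$ the two convolution operators are adjoint to each other. When $\delta>0$, we show that they become adjoint after composition with two operators of the form $\mathrm{Id}+\kappa\,*$, where $\kappa$ is nondecreasing on each half-line (Proposition \ref{prop:factor}). Each correction involves only \emph{one} component of the solution, and its contribution has a sign by Young's inequality.

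The fact that such operators are positive against a monotone nonlinearity is the idea behind the multipliers of G.\,Zames and P.\,L.\,Falb \cite{ZF} in control theory. To construct them we use the factorization \eqref{symbol}, which is known in probability as a Wiener--Hopf factorization for the radial part of a stable process \cite{CPP}. For the higher orders we also use an elementary case of V.\,Vigon's construction of L\'evy processes from their Wiener--Hopf factors \cite{Vi}. What we need of these ideas is proved below.

\begin{plan}
Section \ref{sec:2} contains two identities for convolutions and the factorization of the kernels. In Section \ref{sec:3} we collect the basic properties of radial solutions and prove the monotonicity formula. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:4}. Appendix \ref{sec:A} is devoted to the inverse Laplace transform of a ratio of Gamma functions.
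\end{plan}

\section{Preliminary results}\label{sec:2}

\subsection{Notation}
We assume \eqref{data} and \eqref{super} throughout and write $n=N-2s$, so that $n=\alpha+\beta+\delta$. For a function $\mu$ on $\R$ we set
\[
\check\mu(t)=\mu(-t),\qquad \widehat\mu(z)=\int_\R e^{-zt}\,\mu(t)\,dt.
\]
We denote by $\mathcal M$ the space of functions $\mu$ with $\int_\R(1+|t|)\,|\mu(t)|\,dt<\infty$, and by $\mathcal V$ the space of bounded continuous functions $\psi$ whose derivative is a measure with
\[
\sup_{t\in\R}|d\psi|\big([t,t+1]\big)<\infty.
\]
If $\mu\in\mathcal M$ and $\psi\in\mathcal V$, then by Fubini's Theorem $\mu*\psi$ belongs to $\mathcal V$ and is locally absolutely continuous, with derivative $\mu*d\psi$. Finally, for $x,y\ge0$ we set
\[
Y_p(x,y)=\frac{x^{p+1}}{p+1}+\frac{p\,y^{p+1}}{p+1}-x\,y^p.
\]
By Young's inequality $Y_p(x,y)\ge0$, with equality only for $x=y$.

\subsection{Elementary identities}

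\begin{definition}
A \emph{friction kernel} is a bounded function $\kappa\in\mathcal M\cap C^1(\R\setminus\{0\})$ whose pointwise derivative satisfies $\kappa'\ge0$ on $(-\infty,0)$ and $\kappa'>0$ on $(0,+\infty)$.
\end{definition}

Such a kernel vanishes at $\pm\infty$. Thus $\kappa'\in L^1(\R)$ and the jump of $\kappa$ at the origin equals $-\int_\R\kappa'$. It follows that, for every bounded continuous $\varphi$,
\begin{equation}\label{jump}
(\kappa*\varphi)'(t)=\int_\R\kappa'(\tau)\,\big(\varphi(t-\tau)-\varphi(t)\big)\,d\tau.
\end{equation}
The next lemma is a pointwise form of the inequality of Zames and Falb.

\begin{lemma}\label{lm:young}
Let $\kappa$ be a friction kernel and let $V\ge0$ be bounded and locally absolutely continuous. Set
\[
\begin{split}
\mathcal P_{\kappa,p}[V]&=\frac{V^{p+1}}{p+1}+V\,(\kappa*V^p)-\frac{p}{p+1}\,\kappa*V^{p+1},\\
\mathcal D_{\kappa,p}[V](t)&=\int_\R\kappa'(\tau)\,Y_p\big(V(t),V(t-\tau)\big)\,d\tau\ge0.
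\end{split}
\]
Then almost everywhere we have
\[
(V^p+\kappa*V^p)\,V'=\mathcal P_{\kappa,p}[V]'+\mathcal D_{\kappa,p}[V].
\]
\end{lemma}

\begin{proof}
We write $x=V(t)$ and $y=V(t-\tau)$. By \eqref{jump},
\[
\mathcal P_{\kappa,p}[V]'-(V^p+\kappa*V^p)\,V'=\int_\R\kappa'(\tau)\Big[x\,(y^p-x^p)-\frac{p}{p+1}\,(y^{p+1}-x^{p+1})\Big]d\tau,
\]
and the term in square brackets equals $-Y_p(x,y)$.
\end{proof}

We will also need to move a convolution from one factor to the other on a bounded interval.

\begin{lemma}\label{lm:transfer}
Let $\mu\in\mathcal M$, $\psi\in\mathcal V$, and let $\varphi$ be bounded and continuous. The function
\[
\mathcal F_\mu[\varphi,\psi](t)=\int_\R\mu(\tau)\left(\int_{t-\tau}^t\varphi(r+\tau)\,d\psi(r)\right)d\tau
\]
is bounded, and for $t_1<t_2$
\begin{equation}\label{transfer}
\int_{t_1}^{t_2}(\check\mu*\varphi)\,d\psi-\int_{t_1}^{t_2}\varphi\,d(\mu*\psi)=\mathcal F_\mu[\varphi,\psi](t_2)-\mathcal F_\mu[\varphi,\psi](t_1).
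\end{equation}
If $\varphi$ and $\psi$ have limits at $+\infty$ \emph{(}or at $-\infty$\emph{)}, then $\mathcal F_\mu[\varphi,\psi]$ tends to $0$ there.
\end{lemma}

\begin{proof}
The inner integral, which is understood with orientation, is bounded by $C\,(1+|\tau|)$. This gives the first assertion. By Fubini's Theorem, the left-hand side of \eqref{transfer} equals
\[
\int_\R\mu(\tau)\left(\int_{t_1}^{t_2}\varphi(r+\tau)\,d\psi(r)-\int_{t_1-\tau}^{t_2-\tau}\varphi(r+\tau)\,d\psi(r)\right)d\tau,
\]
which is the right-hand side. Finally, let $\ell$ be the limit of $\varphi$. For fixed $\tau$, the inner integral in the definition of $\mathcal F_\mu$ equals $\ell\,(\psi(t)-\psi(t-\tau))+o(1)$, and so it tends to $0$. We conclude by dominated convergence.
\end{proof}

\subsection{The radial kernels}
For $0\le\gamma<n$ we define the positive function
\[
K_\gamma(t)=c_{N,s}\,e^{\gamma t}\int_{\mathbf S^{N-1}}\frac{d\omega}{|e^t\,\mathbf e_1-\omega|^{n}}.
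\]
By using polar coordinates, for every measurable $g\ge0$ we get
\begin{equation}\label{polar}
I_{2s}\big(|x|^{-\gamma-2s}\,g(\log|x|)\big)=|x|^{-\gamma}\,(K_\gamma*g)(\log|x|).
\end{equation}
The Riesz composition formula (see \cite[Chapter V, Section 1]{St}) states that
\[
I_{2s}\big(|x|^{-w-2s}\big)=\frac{|x|^{-w}}{\Lambda(w)},\qquad 0<w<n.
\]
We take $g(t)=e^{zt}$ in \eqref{polar} and use analytic continuation in $z$. This gives
\begin{equation}\label{Khat}
\widehat{K_\gamma}(z)=\frac1{\Lambda(\gamma-z)},\qquad \gamma-n<\operatorname{Re}z<\gamma,
\end{equation}
with an absolutely convergent integral. In particular, $K_\alpha$ and $K_\beta$ are integrable against $e^{\lambda|t|}$ for small $\lambda>0$, and they belong to $\mathcal M$.

The following result is the only place where \eqref{H} enters.

\begin{proposition}[Factorization]\label{prop:factor}
Assume \eqref{H}. There exist friction kernels $\kappa_1,\kappa_2$ such that $S_i:=1+\int_\R\kappa_i>0$ for $i=1,2$, and
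\begin{equation}\label{G}
K_\alpha+K_\alpha*\check\kappa_2=\check K_\beta+\check K_\beta*\kappa_1=:G.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma=\min\{s,\delta/2\}\le2$ and $\rho=\max\{s,\delta/2\}$. With the notation \eqref{Rdef} of Appendix \ref{sec:A}, which is symmetric in its two parameters, we have
\[
R(w):=\frac{\phi(w)}{\phi(w+\delta)}=\mathcal R_{\sigma,\rho}\Big(\frac w2\Big).
\]
Since $n=\alpha+\beta+\delta$, formulas \eqref{symbol} and \eqref{Khat} give, for $z\in i\R$,
\begin{equation}\label{ratio}
\frac{\widehat{K_\alpha}(z)}{\widehat{K_\beta}(-z)}=\frac{\phi(\beta+z)\,\phi(\alpha+\delta-z)}{\phi(\alpha-z)\,\phi(\beta+\delta+z)}=\frac{R(\beta+z)}{R(\alpha-z)}.
\end{equation}

\vskip.2cm\noindent
\emph{Step 1: splitting of $R$.} We claim that for some $c\ge0$ we can write
\[
R(w)=R_1(w)\,R_2(w),\qquad R_2(w)=\frac{w}{w+c},
\]
in such a way that, for $\gamma\in\{\alpha,\beta\}$ and $\operatorname{Re}z\ge0$,
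\begin{equation}\label{h}
R_1(\gamma+z)=1-\widehat{h_\gamma}(z).
\end{equation}
Here $h_\gamma\in\mathcal M$ vanishes on $(-\infty,0)$, is smooth and positive on $[0,+\infty)$, and $h_\gamma'<0$ on $(0,+\infty)$.

If $\sigma\le1$, we take $c=0$ and $h_\gamma(t)=2\,e^{-\gamma t}\,k_{\sigma,\rho}(2t)$ for $t\ge0$. The claim follows from Lemma \ref{lm:gamma} with $\lambda=\gamma/2$, because the second condition in \eqref{H} says that $\gamma\ge2-(1+\sigma)(1+\rho)$.

If $1<\sigma\le2$, we use the identity
\[
\mathcal R_{\sigma,\rho}(w)=\mathcal R_{\sigma-1,\rho}(w+1)\,\frac{w}{w+\rho}.
\]
We take $c=2\rho$ and $h_\gamma(t)=2\,e^{-(\gamma+2)t}\,k_{\sigma-1,\rho}(2t)$ for $t\ge0$. The claim now follows from Lemma \ref{lm:gamma} with $\lambda=1+\gamma/2$, which is admissible since $2\lambda>2$.

\vskip.2cm\noindent
\emph{Step 2: construction of the kernels.} Let $e_\gamma(t)=e^{\gamma t}$ for $t<0$ and $e_\gamma(t)=0$ for $t\ge0$, so that $\widehat{e_\gamma}(z)=1/(\gamma-z)$. We define
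\[
\kappa_1=-h_\beta+c\,(e_\alpha-e_\alpha*h_\beta),\qquad \kappa_2=-h_\alpha+c\,(e_\beta-e_\beta*h_\alpha).
\]
These functions are bounded and belong to $\mathcal M$. By \eqref{h}, for $z\in i\R$
\[
1+\widehat{\kappa_1}(z)=\frac{R_1(\beta+z)}{R_2(\alpha-z)},\qquad 1+\widehat{\kappa_2}(-z)=\frac{R_1(\alpha-z)}{R_2(\beta+z)}.
\]
Since $R_1$ and $R_2$ are positive on $(0,+\infty)$, we get $S_1,S_2>0$. The quotient of the two expressions above is the right-hand side of \eqref{ratio}. Hence the two sides of \eqref{G} have the same Fourier transform, and \eqref{G} follows. Finally, a direct computation gives
\[
\kappa_1(t)=
\begin{cases}
c\,R_1(\alpha+\beta)\,e^{\alpha t},&\mbox{if }t<0,\\[1mm]
\displaystyle-h_\beta(t)-c\int_0^\infty e^{-\alpha\tau}\,h_\beta(t+\tau)\,d\tau,&\mbox{if }t>0.
\end{cases}
\]
As $h_\beta'<0$, this is a friction kernel. The same computation applies to $\kappa_2$.
\end{proof}

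\section{Properties of radial solutions}\label{sec:3}

\subsection{Basic properties}
For $s=1$, the existence of bounded radial solutions is proved in \cite{SZ,BG}. For completeness, we include a short argument for the unweighted system which works for every order. It is not used in the sequel.

\begin{proposition}[Existence]
If $a=b=0$, then \eqref{HLS} has a bounded radial solution.
\end{proposition}

\begin{proof}
Let $\chi$ be the characteristic function of the ball $\Omega=\{|x|<L\}$. Let $\mathcal K$ be the closed convex set of radially nonincreasing functions $u\in C(\overline\Omega)$ with $u\ge0$ and $u(0)=1$. For $u\in\mathcal K$ we set
\[
v=I_{2s}(\chi\,u^q),\qquad w=I_{2s}(\chi\,v^p),\qquad Tu=\frac{w+(1-w(0))_+}{\max\{1,w(0)\}}.
\]
Convolution preserves the class of nonnegative radially nonincreasing functions. Thus $T$ maps $\mathcal K$ into itself. It is continuous and compact, so it has a fixed point $u$ by Schauder's Theorem.

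Suppose that $w(0)\ge1$, so that $u$ is a multiple of $w$ in $\Omega$. The functions $\chi\,u^q$ and $\chi\,v^p$ have bounded variation, hence $v,w\in W^{1,1}_{\rm loc}(\R^N)$. By homogeneity of the kernel,
\[
\int_\Omega u(x)^q\,w(x/\lambda)\,dx=\lambda^n\int_\Omega v(y)^p\,v(\lambda y)\,dy,\qquad\lambda>0.
\]
We differentiate at $\lambda=1$ and integrate by parts. This gives the Pohozaev identity
\[
\left(\frac N{p+1}+\frac N{q+1}-n\right)\int_\Omega v^{p+1}\,dx=L\int_{\partial\Omega}\left(\frac{u^q\,w}{q+1}+\frac{v^{p+1}}{p+1}\right)d\mathcal H^{N-1}>0,
\]
which contradicts \eqref{super}. Therefore $u=w+c_L$, with $c_L=1-w(0)>0$.

By monotonicity, $u\ge c\,|x|^{2s}\,v^p$ and $v\ge c\,|x|^{2s}\,u^q$ in $\Omega$. Hence $u\le C\,|x|^{-\alpha}$ and $v\le C\,|x|^{-\beta}$ there, with $C$ independent of $L$. In particular $c_L\to0$ as $L\to\infty$. Since $u\le1$ and $q\alpha>2s$, we also have $v\le v(0)\le C$. As $p\beta>2s$ as well, Helly's Theorem and dominated convergence give a bounded solution of \eqref{HLS} along a sequence $L\to\infty$. It satisfies $I_{2s}(v^p)(0)=1$, so it is positive.
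\end{proof}

From now on $(u,v)$ is a radial solution of \eqref{HLS}, regarded as a function of $|x|$. We set
\[
U(t)=e^{\alpha t}\,u(e^t),\qquad V(t)=e^{\beta t}\,v(e^t),\qquad t\in\R.
\]
By \eqref{ab} and \eqref{polar}, the system becomes
\begin{equation}\label{conv}
U=K_\alpha*V^p,\qquad V=K_\beta*U^q.
\end{equation}
By \eqref{Khat}, its only nonnegative constant solutions are $(0,0)$ and $(A,B)$.

\begin{lemma}[A priori bounds]\label{lm:bounds}
The functions $U$ and $V$ are bounded, uniformly continuous and locally absolutely continuous. Moreover, $U$, $V$, $U^q$ and $V^p$ belong to $\mathcal V$.
\end{lemma}

\begin{proof}
Since $v$ is nonincreasing, $V(t-\tau)\ge e^{-\beta\tau}\,V(t)$ for $\tau\ge0$. Thus
\[
U(t)\ge V(t)^p\int_0^\infty K_\alpha(\tau)\,e^{-p\beta\tau}\,d\tau=c\,V(t)^p,
\]
and similarly $V\ge c\,U^q$. As $pq>1$, both functions are bounded. They are then uniformly continuous by \eqref{conv}. The function $e^{-q\alpha t}\,U^q$ is nonincreasing, so that $d(U^q)\le C\,dt$. Together with the boundedness of $U^q$, this gives $U^q\in\mathcal V$. In the same way $V^p\in\mathcal V$, and the remaining assertions follow from \eqref{conv}.
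\end{proof}

\begin{lemma}[Removable singularities]\label{lm:remov}
If $U(t)\to0$ as $t\to-\infty$, then $u$ and $v$ are bounded.
\end{lemma}

\begin{proof}
We first obtain some exponential decay by means of a barrier. Fix $\lambda>0$ so small that $K_\beta\,e^{q\lambda|t|}$ and $K_\alpha\,e^{pq\lambda|t|}$ are integrable. By \eqref{conv}, there is a constant $C_0$ such that
\begin{equation}\label{improve}
U\le W\ \mbox{ on }\R\qquad\Longrightarrow\qquad U\le C_0\,W^{pq}\ \mbox{ on }\R,
\end{equation}
for every positive function $W$ satisfying $W(t-\tau)\le e^{\lambda|\tau|}\,W(t)$ for all $t,\tau$. We choose $\eta>0$ with $C_0\,\eta^{pq-1}\le1/2$, then $L>0$ with $\eta\,e^{\lambda L}\ge\sup U$, and then $t_0$ such that $U\le\eta$ on $(-\infty,t_0+L]$. The function $w(t)=\eta\,e^{\lambda(t-t_0)}$ satisfies $U\le w$ on $[t_0,+\infty)$, and $U\le\max\{\eta,w\}$ on $\R$.

Suppose that $U\le W:=\max\{\theta,w\}$ on $\R$, for some $0<\theta\le\eta$. On $(-\infty,t_0]$ we have $W\le\eta$, so \eqref{improve} gives $U\le W/2$ there. Hence $U\le\max\{\theta/2,w\}$ on $\R$. By iteration we get $U\le w$.

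Let now $\lambda_U$ be the supremum of the numbers $\lambda\ge0$ such that $e^{-\lambda t}\,U$ is bounded, and define $\lambda_V$ similarly. We have just seen that $\lambda_U>0$, while $\lambda_U\le\alpha$ and $\lambda_V\le\beta$ by the monotonicity of $u$ and $v$. From \eqref{conv} and \eqref{Khat} we get
\[
\lambda_V\ge\min\{\beta,\,q\,\lambda_U\},\qquad \lambda_U\ge\min\{\alpha,\,p\,\lambda_V\}.
\]
Since $pq>1$, $p\beta>\alpha$ and $q\alpha>\beta$, this forces $\lambda_U=\alpha$ and $\lambda_V=\beta$. Consequently $F(t)=e^{-\beta t}\,U(t)^q$ decays exponentially at both ends, and belongs to $L^1(\R)\cap L^\infty(\R)$. The kernel $K_0$ is integrable on $[-1,1]$ and bounded elsewhere. Thus $v(e^t)=(K_0*F)(t)$ is bounded. The proof for $u$ is the same.
\end{proof}

\subsection{The monotonicity formula}

\begin{proposition}\label{prop:mono}
Assume \eqref{H}, and let $\kappa_1,\kappa_2$ be given by Proposition \ref{prop:factor}. There exists a bounded function $\mathcal E:\R\to\R$ such that
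\begin{equation}\label{mono}
\mathcal E(t_2)-\mathcal E(t_1)=\int_{t_1}^{t_2}\Big(\mathcal D_{\kappa_1,p}[V]+\mathcal D_{\kappa_2,q}[U]\Big)\,dt\ge0,\qquad t_1<t_2.
\end{equation}
Moreover, if $(U,V)$ has a limit $(U_*,V_*)$ at $+\infty$ or at $-\infty$, then at the same end
\begin{equation}\label{value}
\mathcal E(t)\to\frac{pq-1}{(p+1)(q+1)}\,S_2\,U_*^{q+1}.
\end{equation}
\end{proposition}

\begin{proof}
We write
\[
f=U^q,\qquad g=V^p,\qquad X_1=g+\kappa_1*g,\qquad X_2=f+\kappa_2*f.
\]
By \eqref{G} and \eqref{conv}, the function $Z=G*g$ has the two expressions
\begin{equation}\label{Z}
Z=\check K_\beta*X_1=U+\check\kappa_2*U.
\end{equation}
Thanks to Lemma \ref{lm:bounds}, we can apply Lemma \ref{lm:transfer}. We first take $\mu=K_\beta$, $\varphi=X_1$ and $\psi=f$. Since $V=K_\beta*f$, the first expression in \eqref{Z} gives
\[
\int_{t_1}^{t_2}X_1\,dV=\int_{t_1}^{t_2}Z\,df-\Big[\mathcal F_{K_\beta}[X_1,f]\Big]_{t_1}^{t_2}.
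\]
We then take $\mu=\check\kappa_2$, $\varphi=f$ and $\psi=U$. The second expression in \eqref{Z} gives
\[
\int_{t_1}^{t_2}X_2\,dU=\int_{t_1}^{t_2}f\,dZ+\Big[\mathcal F_{\check\kappa_2}[f,U]\Big]_{t_1}^{t_2}.
\]
We add these two identities. On the right-hand side we use $Z\,df+f\,dZ=d(f\,Z)$, and on the left-hand side we use Lemma \ref{lm:young}. We obtain \eqref{mono} with
\[
\mathcal E=f\,Z-\mathcal P_{\kappa_1,p}[V]-\mathcal P_{\kappa_2,q}[U]-\mathcal F_{K_\beta}[X_1,f]+\mathcal F_{\check\kappa_2}[f,U],
\]
and each of the five terms is bounded.

Suppose now that $(U,V)\to(U_*,V_*)$ at one end. By Lemma \ref{lm:transfer}, the last two terms of $\mathcal E$ tend to $0$. By dominated convergence, $V_*=U_*^q/\Lambda(\beta)$ and the two expressions in \eqref{Z} give
\[
f\,Z\to S_1\,V_*^{p+1}=S_2\,U_*^{q+1}.
\]
For the same reason,
\[
\mathcal P_{\kappa_1,p}[V]\to\frac{S_1\,V_*^{p+1}}{p+1},\qquad \mathcal P_{\kappa_2,q}[U]\to\frac{S_2\,U_*^{q+1}}{q+1}.
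\]
Since $1-\frac1{p+1}-\frac1{q+1}=\frac{pq-1}{(p+1)(q+1)}$, this proves \eqref{value}.
\end{proof}

\begin{remark}\label{rem:ode}
For $s=1$ the mechanism can be seen directly. The functions $P=\alpha U-U'$ and $Q=\beta V-V'$ are nonnegative, and the system reads
\[
P'=V^p-(\beta+\delta)\,P,\qquad Q'=U^q-(\alpha+\delta)\,Q.
\]
The natural energy and its derivative are
\[
E_0=\alpha\beta\,UV-U'V'-\frac{V^{p+1}}{p+1}-\frac{U^{q+1}}{q+1},\qquad E_0'=-\delta\,(P\,V'+Q\,U').
\]
The last expression has no evident sign. However, $\overline V^{\,p}:=(\beta+\delta)\,P$ is an average of the past values of $V^p$, and $\overline U^{\,q}:=(\alpha+\delta)\,Q$ is an average of the past values of $U^q$. The derivative of
\[
E_0+\delta\,P\Big(V-\frac{p}{p+1}\,\overline V\Big)+\delta\,Q\Big(U-\frac{q}{q+1}\,\overline U\Big)
\]
equals $\delta\,(V^p-\overline V^{\,p})(V-\overline V)+\delta\,(U^q-\overline U^{\,q})(U-\overline U)$, which is nonnegative.
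\end{remark}

\section{Proof of the main result}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $1\le s\le2$, then \eqref{H} holds, because $2s\le4$ and $(1+s)(1+\delta/2)>2$. So we assume \eqref{H} and divide the proof into two steps.

\vskip.2cm\noindent
\emph{Step 1: existence of the limits.} Since $\mathcal E$ is bounded, \eqref{mono} gives
\begin{equation}\label{finite}
\int_\R\mathcal D_{\kappa_1,p}[V]\,dt<\infty.
\end{equation}
Let $|t_j|\to\infty$. By Lemma \ref{lm:bounds} and the Arzel\`a--Ascoli Theorem, a subsequence of $(U,V)(\cdot+t_j)$ converges locally uniformly to a bounded continuous pair $(U_*,V_*)$. By dominated convergence, this pair solves \eqref{conv}. From \eqref{finite} and Fatou's Lemma, for every $L>0$
\[
\int_{-L}^L\int_0^\infty\kappa_1'(\tau)\,Y_p\big(V_*(t),V_*(t-\tau)\big)\,d\tau\,dt\le\liminf_{j\to\infty}\int_{t_j-L}^{t_j+L}\mathcal D_{\kappa_1,p}[V]\,dt=0.
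\]
As $\kappa_1'>0$ on $(0,+\infty)$, the function $V_*$ is constant. Then so is $U_*=K_\alpha*V_*^p$, and $(U_*,V_*)$ equals $(0,0)$ or $(A,B)$. The set of cluster points of a bounded continuous curve at either end is connected. Therefore $(U,V)$ has a limit at $-\infty$ and a limit at $+\infty$, and each of them is $(0,0)$ or $(A,B)$.

\vskip.2cm\noindent
\emph{Step 2: identification of the limits.} Suppose first that the two limits coincide. By \eqref{value}, the nondecreasing function $\mathcal E$ is constant. Then $\mathcal D_{\kappa_1,p}[V]$ vanishes almost everywhere and, as above, $(U,V)$ is constant. Since it is positive, it equals $(A,B)$. This means that $(u,v)$ is the singular solution \eqref{power}.

Suppose now that the two limits are different. The value in \eqref{value} is zero for $(0,0)$ and positive for $(A,B)$, because $pq>1$ and $S_2>0$. As $\mathcal E$ is nondecreasing, we must have
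\[
\lim_{t\to-\infty}(U,V)=(0,0),\qquad \lim_{t\to+\infty}(U,V)=(A,B).
\]
The second limit is \eqref{limit}. By the first one and Lemma \ref{lm:remov}, $u$ and $v$ are bounded.
\end{proof}

We end with the optimality of the bound on the order. The periodic solutions come from a Hopf bifurcation, in which the two components oscillate with opposite phases.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We take $p=q>1$ and $a=b=p-1-2s$, where $p$ and $N$ are to be chosen. Then $\alpha=\beta=1$, and \eqref{data} and \eqref{super} hold as soon as $n>2$. On the space of continuous $2\pi$-periodic functions we consider the operators
\[
\mathcal L_\omega W(\theta)=\Lambda(1)\int_\R K_1(\tau)\,W(\theta+\pi-\omega\,\tau)\,d\tau,\qquad\omega>0.
\]
It is enough to find $p>1$, $\omega>0$ and a positive nonconstant solution of
\begin{equation}\label{hopf}
W=\mathcal L_\omega(W^p).
\end{equation}
Indeed, $A^{p-1}=\Lambda(1)$, so that $U(t)=A\,W(\omega t)$ and $V(t)=A\,W(\omega t+\pi)$ then solve \eqref{conv}. The corresponding functions $u,v$ are nonincreasing, since $s\ge1$.

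\vskip.2cm\noindent
\emph{Step 1: the linearized equation.} Since $K_1\in L^1(\R)$, the operator $\mathcal L_\omega$ is compact and depends continuously on $\omega$ in norm. By \eqref{Khat}, it multiplies $e^{ij\theta}$ by
\[
m_j(\omega)=\frac{(-1)^j\,\Lambda(1)}{\phi(1-ij\omega)\,\phi(n-1+ij\omega)}.
\]
For $x>0$, the product formula for the Gamma function gives
\[
\frac{|\phi(x+iy)|^2}{\phi(x)^2}=\prod_{l=0}^\infty\frac{1+y^2/(x+2l)^2}{1+y^2/(x+2s+2l)^2},
\]
which is strictly increasing in $|y|$. Thus $1=m_0>|m_1|>|m_j|$ for $|j|\ge2$. We write
\[
m_1(\omega)=-|m_1(\omega)|\,e^{i\,\Theta(\omega)},\qquad \Theta(\omega)=\operatorname{Im}\big(\log\phi(1+i\omega)-\log\phi(n-1+i\omega)\big),
\]
with the branch of $\log\phi$ which is real on the positive axis. By Stirling's formula, $\log\phi(w)=s\log w+o(1)$ as $|w|\to\infty$ in the right half-plane. Since $s>2$, we can fix $\omega_1$ such that $\operatorname{Im}\log\phi(1+i\omega_1)>\pi$, and then $N$ so large that $n>2$ and $\Theta(\omega_1)>\pi$. The function $\Theta$ is real analytic and $\Theta(0)=0$. Hence $\Theta-\pi$ has an isolated zero $\omega_0\in(0,\omega_1)$ at which it changes sign. We set $p_0=1/m_1(\omega_0)>1$.

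\vskip.2cm\noindent
\emph{Step 2: bifurcation.} We look for $W=1+\varepsilon\,y$, where $y=\cos\theta+w$ and $w$ has no Fourier modes of order $\pm1$. For $\varepsilon\ne0$, equation \eqref{hopf} is equivalent to
\begin{equation}\label{hopf2}
y=\mathcal L_\omega\left(\frac{(1+\varepsilon\,y)^p-1}{\varepsilon}\right).
\end{equation}
The right-hand side and its derivative in $y$ extend continuously to $\varepsilon=0$, where the equation becomes $y=p\,\mathcal L_\omega y$. By Step 1 and the Fredholm alternative, $\mathrm{Id}-p_0\,\mathcal L_{\omega_0}$ is invertible on the functions without modes of order $\pm1$. By the Implicit Function Theorem, the projection of \eqref{hopf2} on this subspace has a continuous solution $w(\varepsilon,p,\omega)$ near $(0,p_0,\omega_0)$, with $w(0,p,\omega)=0$. The remaining equation, for the coefficient of $e^{i\theta}$, has the form
\[
p\,m_1(\omega)-1+r(\varepsilon,p,\omega)=0,
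\]
where $r$ is continuous and vanishes for $\varepsilon=0$. We fix a small rectangle $|p-p_0|\le\eta$, $|\omega-\omega_0|\le\eta'$, with $\eta'$ chosen after $\eta$. The real part of $p\,m_1(\omega)-1$ has strictly opposite signs on the sides $p=p_0\pm\eta$, and its imaginary part has strictly opposite signs on the sides $\omega=\omega_0\pm\eta'$. By the Poincar\'e--Miranda Theorem, the equation has a solution $(p,\omega)$ in the rectangle for every small $\varepsilon\ne0$. The corresponding $W$ is positive and nonconstant.
\end{proof}

\appendix

\section{A ratio of Gamma functions}\label{sec:A}

For $\sigma,\rho>0$ and $\operatorname{Re}w>0$ we set
\begin{equation}\label{Rdef}
\mathcal R_{\sigma,\rho}(w)=\frac{\Gamma(w+\sigma)\,\Gamma(w+\rho)}{\Gamma(w)\,\Gamma(w+\sigma+\rho)}.
\end{equation}

\begin{lemma}\label{lm:gamma}
Let $0<\sigma\le1$ and $\rho>0$. There exists a smooth, positive and integrable function $k=k_{\sigma,\rho}$ on $[0,+\infty)$ such that
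\begin{equation}\label{laplace}
\mathcal R_{\sigma,\rho}(w)=1-\int_0^\infty e^{-wt}\,k(t)\,dt,\qquad\operatorname{Re}w>0.
\end{equation}
Moreover, if $\lambda>0$ and $2\lambda\ge2-(1+\sigma)(1+\rho)$, then $k'<\lambda\,k$ on $(0,+\infty)$.
\end{lemma}

\begin{proof}
For $\sigma=1$ we have $\mathcal R_{1,\rho}(w)=w/(w+\rho)$, and we take $k(t)=\rho\,e^{-\rho t}$. For $\sigma<1$ we consider
\[
T(t)=\frac1{\Gamma(\sigma)\,\Gamma(1-\sigma)}\int_0^1\theta^{\sigma-1}\,(1-\theta)^{-\sigma}\,\big(1+\theta\,(e^t-1)\big)^{-\rho}\,d\theta.
\]
This function is smooth on $[0,+\infty)$, with $T(0)=1$, $T'<0$ and $T(+\infty)=0$. Thus $k=-T'$ is positive and integrable. The change of variable $e^\tau=1+\theta\,(e^t-1)$ gives
\[
T(t)=\frac1{\Gamma(\sigma)\,\Gamma(1-\sigma)}\int_0^t e^{-\rho\tau}\,(1-e^{-\tau})^{\sigma-1}\,(e^{t-\tau}-1)^{-\sigma}\,d\tau.
\]
This is a convolution, whose Laplace transform is a product of two Beta integrals:
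\[
\int_0^\infty e^{-wt}\,T(t)\,dt=\frac{\Gamma(w+\rho)}{\Gamma(w+\rho+\sigma)}\,\frac{\Gamma(w+\sigma)}{\Gamma(w+1)}=\frac{\mathcal R_{\sigma,\rho}(w)}{w}.
\]
An integration by parts yields \eqref{laplace}.

By Euler's integral representation and the differentiation formula for the hypergeometric function (see \cite[Chapter 2]{AAR}), we have
\[
T(t)={}_2F_1(\rho,\sigma;1;1-e^t),\qquad k(t)=\sigma\rho\,e^t\,y(t),
\]
where $y(t)={}_2F_1(\rho+1,\sigma+1;2;1-e^t)$. In the variable $t$, the hypergeometric equation for $y$ reads
\[
(1-e^{-t})\,\big(y''+(\sigma+\rho+2)\,y'\big)+2\,e^{-t}\,y'+(1+\sigma)(1+\rho)\,y=0.
\]
Hence $m=k'/k=1+y'/y$ solves the Riccati equation
\begin{equation}\label{riccati}
(1-e^{-t})\,m'=-(1-e^{-t})\,(m+\sigma)(m+\rho)-e^{-t}\,\big(2m-2+(1+\sigma)(1+\rho)\big).
\end{equation}
At $t=0$ this gives $2\,m(0)=2-(1+\sigma)(1+\rho)\le2\lambda$. At every point $t>0$ where $m(t)\ge\lambda$, the right-hand side of \eqref{riccati} is negative. If we had $m(t_0)\ge\lambda$ for some $t_0>0$, then $m$ would be strictly decreasing on $(0,t_0]$, and so $m(0)>\lambda$. This is a contradiction, and therefore $m<\lambda$ on $(0,+\infty)$.
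\end{proof}

\end{document}
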